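# Sharp convergence to the semi-wave for monostable free boundary problems with arbitrary time dependence, in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Ma and Wang proved that solutions of a one-dimensional, time-periodic, nondegenerate monostable free boundary problem converge to a semi-wave. We remove the periodicity and the nondegeneracy, and prove that the free boundaries converge exponentially fast. In dimension $N\ge2$ we find the logarithmic correction to the front position for arbitrary time dependence. Without radial symmetry, we show that the corrected position converges to a Lipschitz function of the direction. The results also hold for the Stefan model of Du and Lin.

## 1. Introduction and results

We study
$$
u_t=\Delta u+f(t,u)\ \text{ in }\Omega(t),\qquad u=\delta,\quad V=-\mu\,\partial_\nu u\ \text{ on }\partial\Omega(t). \tag{1}
$$
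Here $\Omega(t)\subset\mathbb R^N$ is bounded, $V$ is its outward normal velocity, $\delta\ge0$ and $\mu>0$. The diffusion coefficient has been scaled to $1$. The case $\delta>0$, $\mu=1/\delta$ is the preferred-density model of [Du, DMW]. The case $\delta=0$ is the Stefan model of [DLi].

A *classical solution* will mean a solution with $C^2$ initial datum in one of two geometries: $N=1$ and $\Omega(t)=(g(t),h(t))$, or $N\ge2$, $u$ radial and $\Omega(t)=B_{h(t)}$. Local existence and uniqueness follow from the usual contraction argument [DLi].

### Previous results

- Du, Ma and Wang [DMW] treat the preferred-density model for $N=1$. They assume that $f$ is periodic in $t$, vanishes at $u=0,1$, is positive on $(0,1)$ and negative on $(1,\infty)$, with $f_u(t,0)>0>f_u(t,1)$. They obtain a unique periodic semi-wave and convergence to it, without a rate.
- Du and Ma [DM] prove the analogue for the Stefan model, with the last two inequalities assumed on average. They leave the radial problem for $N\ge2$ to future work.
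- For $N\ge2$, the logarithmic shift is known for radial solutions with autonomous $f$. It is due to Du, Matsuzawa and Zhou [DMZ] for the Stefan model, and to Cao, Cui, Tang and Zhang [CCTZ] for the preferred-density model. For nonradial solutions of the autonomous Stefan model, [DMaW] and [DMZ] locate the free boundary up to $O(1)$.
- For the Stefan model with almost periodic KPP reaction, Li, Liang and Shen [LLS] obtain the semi-wave and the spreading speed. Liang and Zhou [LZ] prove uniqueness among transition semi-waves. Stability of waves for the autonomous Fisher–Stefan equation is studied in [BHM].

### Hypotheses

We always assume the following.

**(H1)** On each strip $\mathbb R\times[0,M]$, the functions $f$ and $f_u$ are bounded and uniformly continuous, and $f$ is uniformly Hölder continuous in $t$.

**(H2)** The equation $y'=f(t,y)$ has a bounded solution $P$ on $\mathbb R$ with $\inf P>\delta$ which attracts $(\delta,\infty)$ uniformly. That is, let $y(t;s,\xi)$ be the solution with $y(s)=\xi$, and let $J\subset(\delta,\infty)$ be compact. Then $y(s+\tau;s,\xi)-P(s+\tau)$ is bounded for $\tau\ge0$ and tends to $0$ as $\tau\to\infty$, both uniformly in $s\in\mathbb R$ and $\xi\in J$.

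**(H3)** There are $\varepsilon_0>0$ and a bounded Lipschitz function $A$ such that $f(t,u)\ge A'(t)(u-\delta)$ for a.e. $t$ and $\delta\le u\le\delta+\varepsilon_0$.

Condition (H3) holds if $f\ge0$ for $u$ slightly above $\delta$. By (5) below, it also holds if $f(t,\delta)=0$ and $\inf_s\int_s^{s+T}f_u(t,\delta)\,dt>0$ for some $T>0$.

No recurrence in time is assumed, $P$ may vary, and $P$ need not be linearly stable. For example, with bounded, uniformly Hölder coefficients, we allow:

- $f=m(t)u^j(1-u)^l$ with $\inf m>0$, $j\ge1$, $l$ odd and $\delta<1$;
- $f=u(m_1(t)-m_2(t)u)$ with $\inf m_2>0$ and $\inf(m_1-\delta m_2)>0$.

Linear stability is used only for one refinement:

**(H4)** $\int_s^tf_u(\tau,P(\tau))\,d\tau\le C-c(t-s)$ for all $t\ge s$, with some $c>0$.

### Results

Consider the half-line problem
$$
w_t=w_{zz}-k(t)w_z+f(t,w)\ \ (z>0),\qquad w(t,0)=\delta,\qquad k(t)=\mu w_z(t,0). \tag{2}
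$$
A *semi-wave* is a bounded classical solution $\Phi\ge\delta$ of (2), defined for all $t\in\mathbb R$, with $k$ bounded and $\liminf_{z\to\infty}\inf_t\Phi(t,z)>\delta$.

**Theorem 1.** *There is exactly one semi-wave $(\Phi,k)$. It satisfies $\inf_{\mathbb R\times[0,L]}\Phi_z>0$ for every $L$, and $\Phi(t,z)-P(t)\to0$ as $z\to\infty$, uniformly in $t$. If $f$ is $T$-periodic or almost periodic in $t$, so are $k$ and $\Phi(\cdot,z)$.*

Put $K(t)=\int_0^tk$. Call a global solution *spreading* if $u\ge\delta$ for large $t$, $\Omega(t)$ exhausts $\mathbb R^N$, and $u(t,\cdot)-P(t)\to0$ locally uniformly. For $x\in\Omega(t)$ let
$$\mathcal E(t,x)=\big|u(t,x)-\Phi\big(t,\operatorname{dist}(x,\partial\Omega(t))\big)\big|.$$

**Theorem 2.** *Let $N=1$. There is $\gamma=\gamma(f,\delta,\mu)>0$ such that every spreading classical solution satisfies, for some $g_*,h_*\in\mathbb R$,*
$$|h-K-h_*|+|h'-k|+|g+K-g_*|+|g'+k|=O(e^{-\gamma t}).$$
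*Moreover $\sup_x\mathcal E\to0$, and $\mathcal E=O(e^{-\gamma t})$ within any fixed distance of $\partial\Omega(t)$. Under (H4), $\sup_x\mathcal E=O(e^{-\gamma t})$.*

The correction for $N\ge2$ is determined by the linear problem
$$
\Psi_t=\Psi_{zz}-k\Psi_z+f_u(t,\Phi)\Psi+(a(t)-1)\Phi_z,\qquad \Psi(t,0)=0,\qquad a(t)=-\mu\Psi_z(t,0). \tag{3}
$$
We show that it has a unique solution on $\mathbb R\times[0,\infty)$ with $|\Psi|+|\Psi_z|\le Ce^{\lambda z}$, where $\lambda=\frac14\inf k$. Define
$$H(t)=K(t)-(N-1)\int_1^t\frac{a(\tau)}{K(\tau)}\,d\tau .$$

**Theorem 3.** *Let $N\ge2$. There is $\alpha\in(0,1]$ such that every spreading classical solution satisfies, for some $h_*\in\mathbb R$,*
$$h(t)=H(t)+h_*+O\big(t^{-\alpha}+t^{-1}\log t\big),\qquad h'(t)=H'(t)+O\big(t^{-1-\alpha}+t^{-2}\log t\big).$$
*One can take $\alpha=1$ if $f_u$ is locally Lipschitz in $u$, uniformly in $t$. The statements on $\mathcal E$ in Theorem 2 hold with $1/t$ in place of $e^{-\gamma t}$.*

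*For large $t$ we have $c\log t\le K-H\le C\log t$ with $c>0$. If $f$ is periodic, then $a$ is periodic and, with bars denoting means, $0<\bar a\le1$ and*
$$H(t)=K(t)-(N-1)\frac{\bar a}{\bar k}\log t+\mathrm{const}+O(1/t).$$

Without symmetry we use weak (enthalpy) solutions, defined in Section 7. The datum is continuous on $\mathbb R^N$, exceeds $\delta$ on a nonempty bounded open set, and equals $\delta$ elsewhere. Here $\Omega(t)=\{u(t,\cdot)>\delta\}$, and we set $\Phi=\delta$ for $z<0$.

**Theorem 4.** *Let $N\ge2$ and let $u$ be a spreading weak solution. For large $t$, $\Omega(t)=\{r\theta:\theta\in\mathbb S^{N-1},\ 0\le r<h(t,\theta)\}$. There is a Lipschitz function $s_\infty$ on $\mathbb S^{N-1}$ such that, uniformly in $\theta$ and $r\ge0$,*
$$h(t,\theta)-H(t)\to s_\infty(\theta),\qquad u(t,r\theta)-\Phi\big(t,H(t)+s_\infty(\theta)-r\big)\to0 .$$

In the Stefan model small solutions can die out, so spreading must be assumed. In the preferred-density model it is automatic.

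**Proposition 5.** *(a) If $\inf_tf(t,\delta)>0$, then every classical solution with $u\ge\delta$ at some time is global and spreading. So is every weak solution.*

*(b) Let $\delta>0$, $\mu=1/\delta$, and $\inf_tf(t,y)>0$ for each $y\in(0,\delta]$. Then every classical solution with positive initial datum is global and spreading.*

**What is new.** The hypotheses of [DMW] imply (H1)–(H4) and those of Proposition 5(b). Their convergence theorem therefore holds with an exponential rate in every assertion. The same is true of the convergence theorem of [DM]. Both remain valid without periodicity or nondegeneracy. Theorem 3 settles the radial problem left open in [DM], and extends the monostable logarithmic-shift theorems of [DMZ, CCTZ] to arbitrary time dependence, with a rate. To my knowledge, Theorem 4 is new even for $f=u(1-u)$.

**Method.** We first bound the width of the front by a dichotomy between slow and fast motion of the boundary. The rest depends on one decay estimate for the linearised problem. It combines exponential weights as in Sattinger [Sa], a Fife–McLeod barrier [FM], and squeezing in the spirit of Chen [Ch] and of Harris's ergodic theorem. We also use an averaging device of Nadin and Rossi [NR], the sliding method as in [DMW, LZ], and reflection as in [DLo, DMaW]. A direction-dependent shift is known for the Fisher–KPP Cauchy problem [RRR].

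## 2. Preliminaries

Replacing $u$ by $u-\delta$, **we assume $\delta=0$**, except in the proof of Proposition 5(b). Then $f(t,0)\ge0$ by (H3). Put $p=\frac12\inf P$. Extend $f$ to $u<0$ by its tangent line at $u=0$.

We freely use the maximum principle, Hopf's lemma, Harnack's inequality, and the $L^q$ and Schauder estimates [Li]. Differential inequalities are understood for strong solutions. The following quantitative maximum principle is standard: it follows from the interior lower bound for the Green function [Ar] and Hopf's barrier.

**Lemma 6.** *Let $v\ge0$ be a continuous supersolution of $v_t=v_{zz}+\beta v_z+cv$ on $[s,s+1]\times[0,L+1]$, with $|\beta|,|c|\le\Lambda$. For each compact interval $J\subset(0,L+1)$ there is $c_0=c_0(\Lambda,L,J)>0$ such that*
$$v(t,z)\ge c_0\,z\int_Jv(s,\cdot)\qquad\text{on }[s+\tfrac12,s+1]\times[0,L].$$
*Consequently, if also $|v_z|\le C$ and $v(\cdot,0)\ge1/C$, then $v(s+1,\cdot)\ge c_1(\Lambda,L,C)>0$ on $[0,L]$.*

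For $\lambda\ge0$ and functions on $[0,\infty)$, set
$$\|g\|_\lambda=\sup_z e^{-\lambda z}|g(z)|,\qquad \|W\|_{1,\lambda}=\|W\|_\lambda+\|W_z\|_\lambda .$$
Let $\mathcal S(\tau)$ be the Dirichlet heat semigroup on the half-line. For $0<\tau\le1$, its explicit kernel and an integration by parts give
$$\|\mathcal S(\tau)W\|_{1,\lambda}\le C\|W\|_{1,\lambda}\ \text{ if }W(0)=0,\qquad \|\mathcal S(\tau)g\|_{1,\lambda}\le C\min\Big\{\tau^{-1/2}\|g\|_\lambda,\ \tau^{-1}\big\|\textstyle\int_0^zg\big\|_\lambda\Big\}.$$
Hence $[g]_\lambda:=\sup_{0<\tau\le1}\tau^{3/4}\|\mathcal S(\tau)g\|_{1,\lambda}$ satisfies
$$
[g]_\lambda\le C\|g\|_\lambda,\qquad [g]_\lambda\le C\|g\|_\lambda^{1/2}\big\|\textstyle\int_0^zg\big\|_\lambda^{1/2}. \tag{4}
$$

For bounded continuous $m$ and $T>0$, the function $b(t)=-\frac1T\int_t^{t+T}(t+T-\tau)m(\tau)\,d\tau$ is bounded, and
$$
b'(t)=m(t)-\frac1T\int_t^{t+T}m. \tag{5}
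$$

**Lemma 7.** *For every $\sigma>0$ there are $\eta>0$ and $b\in C^1(\mathbb R)$, with $b,b'$ bounded, such that $f_u(t,y)\le b'(t)+2\sigma$ whenever $|y-P(t)|\le\eta$.*

*Proof.* Let $m(t)=f_u(t,P(t))$. Choose $\eta\in(0,p)$ so that $|f_u(t,y)-m(t)|\le\sigma/2$ for $|y-P(t)|\le\eta$. There is $\eta'>0$ such that
$$0<y(t;s,P(s)+\eta')-P(t)\le\eta\qquad\text{for all }t\ge s.$$
This follows from (H2) for large $t-s$, and from Gronwall's lemma for bounded $t-s$. Hence $\eta'\exp\int_s^t(m-\sigma/2)\le\eta$. So $\int_s^{s+T}m\le\sigma T$ for all $s$, if $T$ is large. Now use (5). ∎

This lemma replaces linear stability. If $k(t)\ge k_0>\lambda>0$ and $3\sigma=\lambda(k_0-\lambda)$, a direct computation gives
$$
(\partial_t-\partial_z^2+k\partial_z-c)\,e^{\lambda z+b(t)-\sigma t}\ge0\qquad\text{wherever }c\le b'+2\sigma. \tag{6}
$$

**Lemma 8.** *Fix $M$. Below, $u$ is a solution of $u_t=\Delta u+f(t,u)$ in the stated cylinder, with $0\le u\le M$. The constants do not depend on $u$, $s$ or $x_0$.*

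*(i) Given $\varepsilon,\eta>0$, there is $T_1$, and for each $T\ge T_1$ a radius $\varrho$, with the following property. If $u$ is defined in $[s,s+T]\times B_\varrho(x_0)$ and $u(s,\cdot)\ge\varepsilon$ there, then $u(t,x_0)\ge P(t)-\eta$ for $s+T_1\le t\le s+T$.*

*(ii) There are $R,T_0$ with the following property. If $u$ is defined in $[s,s+T_0]\times B_{4R}(x_0)$ and $u(s,\cdot)\ge p$ on $B_R(x_0)$, then $u(s+T_0,\cdot)\ge p$ on $\overline{B_{2R}(x_0)}$.*

*Proof.* (i) By (H2), $y(t;s,\varepsilon)\ge P(t)-\eta/2$ for $t\ge s+T_1$. The maximum principle gives
$$y(t;s,\varepsilon)-u(t,x)\le Ce^{C(t-s)}\varrho^{-2}\big(|x-x_0|^2+2N(t-s)\big).$$
Take $\varrho$ large.

(ii) Let $v$ solve the Dirichlet heat equation in $B_{4R}(x_0)$ with $v(s,x)=(1-|x-x_0|/R)_+$. By scaling, $v(s+R^2,\cdot)\ge c_N>0$ on $B_{3R}(x_0)$. By (H3), $\varepsilon_1e^{A(t)-A(s)}v$ is a subsolution lying below $u$, for a small $\varepsilon_1$ independent of $R$. Thus $u(s+R^2,\cdot)\ge\varepsilon$ on $B_{3R}(x_0)$, with $\varepsilon$ independent of $R$. Apply (i) with $\eta=p$ and $T=T_1$. Then take $R=\varrho$ and $T_0=R^2+T_1$. ∎

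## 3. The front has bounded width

For a classical solution put $w(t,z)=u(t,(h(t)-z)e_1)$ for $0\le z\le h(t)$. Then
$$
w_t=w_{zz}-\Big(h'+\frac{N-1}{h-z}\Big)w_z+f(t,w),\qquad w(t,0)=0,\qquad h'=\mu w_z(t,0). \tag{7}
$$
When $N=1$, the left boundary is treated by the symmetry $x\mapsto-x$.

Let $\mathcal D_M$ be the convex set of nondecreasing $w_0\in C^2[0,\infty)$ with $w_0(0)=0$, $\|w_0\|_{C^2}\le M$ and $w_0(M)\ge p$. We consider three families of solutions. Each solution has a starting time $s$.

- **(A)** Solutions of (2) with $s\in\mathbb R$ and $w(s,\cdot)\in\mathcal D_M$. Here we set $h(t)=\int_s^tk$ and $u(t,x)=w(t,h(t)-x)$.
- **(B)** For $N\ge2$, radial solutions with $s\in\mathbb R$, $h(s)\ge h_M$ and $u(s,x)=w_0(h(s)-|x|)$, where $w_0\in\mathcal D_M$ is constant for $z\ge h(s)-1$. The large number $h_M$ is fixed in Lemma 9.
- **(C)** A single spreading classical solution, restricted to $t\ge s$ with $s$ large.

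Constants below are uniform within each family.

**Bounds.** Problem (2) is locally well posed in the norm $\|\cdot\|_{1,0}$, by Duhamel's formula. For any solution with $u\ge0$ initially, the maximum principle and (H2) give $0\le u\le M'$ and $h'\ge0$. For large $D$, the function $M'(2Dz-D^2z^2)$ is an upper barrier for $w$ on $[0,1/D]$. Hence $h'\le C$.

The $L^q$ estimates now bound $\nabla u$ in a Hölder norm, so the solution is global. The Schauder estimates bound its second derivatives in a Hölder norm for $t\ge s+1$.

**Monotonicity.** In (A) and (B), $w_z\ge0$ by the maximum principle. In (C), take $t_0$ after which $u>0$ in $\Omega(t)$, and take $R_0$ with $\Omega(t_0)\subset B_{R_0}$. We claim that $u_{x_1}\le0$ for $x_1\ge R_0$ and $t\ge t_0$.

Let $x^\xi$ be the reflection of $x$ in the plane $x_1=\xi\ge R_0$. As long as the cap $\Omega(t)\cap\{x_1>\xi\}$ reflects into $\Omega(t)$, the maximum principle gives $u(t,x^\xi)-u(t,x)\ge0$ on it. For a ball, this inclusion always holds. For $N=1$ it holds while $g+h\le2\xi$. At a first time with $g+h=2\xi$, Hopf's lemma at $x=h$ would give $(g+h)'<0$, which is impossible. This proves the claim.

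**Lemma 9.** *In each family, for every $\eta>0$ there is $L_\eta$ such that*
$$|w(t,z)-P(t)|\le\eta\qquad\text{for }t\ge s+L_\eta,\ z\ge L_\eta,$$
*where $z\le h(t)$ in (B) and (C). Moreover $h'(t)\ge k_0>0$ for $t\ge s+L_p+1$.*

*Proof.* The upper bound follows from (H2). For the lower bound we use this consequence of monotonicity:

$(*)$ If $0<\varepsilon\le p$ and $u(t,\xi e_1)\ge\varepsilon$, then $u(t,\cdot)\ge\varepsilon$ on $B_\varrho(\xi'e_1)$ whenever $\xi'\le\xi-\varrho$.

In (B) and (C) we also require $\xi'\ge0$. In (C), property $(*)$ holds for any given $\varrho$ once $t$ is large, since $u\ge p$ on any fixed ball for large $t$. We take $h_M$ in (B), and $s$ in (C), large compared with the fixed radii used to bound $Z_n$ below.

Let $R,T_0$ be as in Lemma 8(ii). Put
$$t_n=s+nT_0,\qquad X_n=\sup\{\xi:u(t_n,\xi e_1)\ge p\},\qquad Z_n=h(t_n)-X_n .$$
Apply Lemma 8(ii) with centre $\min\{X_n-R,\,h(t_n)-4R\}e_1$. Since the domain expands, we obtain $X_{n+1}\ge\min\{X_n+R,\,h(t_n)-2R\}$. That is,
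$$Z_{n+1}\le\max\{Z_n-R,\,2R\}+h(t_{n+1})-h(t_n).$$
In particular $Z_{n+1}\le Z_n+C$.

Call step $n$ *slow* if $h(t_{n+1})-h(t_n)\le R$, and *fast* otherwise. After a slow step, $Z_{n+1}\le\max\{Z_n,3R\}$.

In a fast step, $h'(\tau)>R/T_0$ at some $\tau\in[t_n,t_{n+1}]$. The boundary condition and the Hölder bound on $w_z$ give $w(\tau,z_0)\ge\varepsilon$, for fixed $z_0\in(0,1]$ and $\varepsilon\in(0,p]$. By $(*)$ and Lemma 8(i) with $\eta=p$, there is a fixed integer $m$ such that $Z_{n+m}\le C$, whatever the value of $Z_n$.

Given $n$, let $j$ be the last fast step with $j+m\le n$. There are fewer than $m$ fast steps between $t_{j+m}$ and $t_n$, so $Z_n\le C$. If there is no such $j$, the same argument starts from $Z_0$. Thus $Z_n$ is bounded.

The lower bound for $w$ now follows from $(*)$ and Lemma 8(i), with $\varepsilon=p$ and $T=T_1+T_0$. Finally, enlarge $h_M$ so that $h_M\ge2L_p+6$. Since $f(t,w)\ge-Cw$, Lemma 6 applied to $w$ with $J=[L_p,L_p+1]$ gives $h'\ge k_0$. ∎

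## 4. The linear estimate

In this section $\Phi$ is any solution of (2), on a half-line of times or on $\mathbb R$, with the following properties. We write $\phi=\Phi_z$.

- The functions $\Phi,\phi,\phi_z$ are bounded, and $k\ge k_0>\lambda>0$.
- For each $L$, $\phi\ge c(L)>0$ on $0\le z\le L$.
- For $z\ge L_0$ we have $f_u(t,\Phi)\le b'+2\sigma$, where $3\sigma=\lambda(k_0-\lambda)$ and $b$ is from Lemma 7.

By Lemmas 6, 7 and 9, every solution in family (A) has these properties after a bounded delay, with uniform constants. Define
$$\mathcal Lv=v_t-v_{zz}+kv_z-f_u(t,\Phi)v,\qquad \mathcal AW=\mathcal LW+\mu W_z(t,0)\,\phi .$$
Then $\mathcal L\phi=0$, and $\mathcal AW=0$ is the linearisation of (2).

Call $W$ *admissible* if it is locally in $W^{1,2}_q$ for all $q$, $W$ and $W_z$ are continuous up to the boundary, $W(t,0)=0$, and $\|W\|_{1,\lambda}+\|\mathcal AW\|_\lambda$ is locally bounded in $t$.

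**Proposition 10.** *There are $C,\gamma>0$, depending only on $f,\mu$ and the constants above, such that every admissible $W$ satisfies, for $t\ge\tau$,*
$$
\|W(t)\|_{1,\lambda}\le Ce^{-\gamma(t-\tau)}\|W(\tau)\|_{1,\lambda}+C\sup_{\tau\le t'\le t}e^{-\gamma(t-t')}[\mathcal AW(t')]_\lambda. \tag{8}
$$

*Proof.* Call $v$ an *upper solution* if $v=W+\vartheta(t)\phi$ with $W$ admissible, $\vartheta\in C^1$, and
$$\mathcal Lv\ge0,\qquad \vartheta'\ge\mu W_z(t,0).$$
Upper solutions form a convex cone containing $\pm\phi$.

*Step 1. An upper solution with $v(\tau)\ge0$ stays nonnegative.* After adding $\varepsilon\phi$ we may assume $v(\tau)>0$, so that $\vartheta(\tau)>0$. While $\vartheta\ge0$, the maximum principle gives $v>0$ for $z>0$. At a first zero $t_1$ of $\vartheta$, Hopf's lemma gives $W_z(t_1,0)=v_z(t_1,0)>0$. Then $\vartheta'(t_1)>0$, a contradiction.

*Step 2. For $L\ge2$, every nonnegative upper solution satisfies*
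$$
v(\tau+1,z)\ge c_L\,\phi(\tau+1,z)\int_1^2v(\tau,\cdot)\qquad\text{for }0\le z\le L. \tag{9}
$$
Normalise the integral to be $1$, and put $\rho=v/\phi$. By Lemma 6, $\rho\ge cz$ on $Q=[\tau+\frac12,\tau+1]\times[0,L]$. With $\beta=2\phi_z/\phi-k$, we have
$$\rho_t\ge\rho_{zz}+\beta\rho_z\ \text{ in }Q,\qquad \rho_t\ge k\rho_z\ \text{ at }z=0 .$$
Take a uniform constant $D\ge1+\sup_Q|\beta|$, and let $\nu=\min\{1,k_0/2\}$. The function
$$\underline\rho=\varepsilon\big(e^{Dz}-1+\nu(t-\tau-\tfrac12)\big)$$
satisfies the reverse inequalities, the second one strictly. For small $\varepsilon=\varepsilon(L)$ it lies below $\rho$ on the bottom and right sides of $Q$.

A negative minimum of $\rho-\underline\rho$ would therefore be attained on $z=0$ at a time $t>\tau+\frac12$. There $(\rho-\underline\rho)_t\le0\le k(\rho-\underline\rho)_z$, which contradicts the boundary inequalities. Hence $\rho(\tau+1,\cdot)\ge\varepsilon\nu/2$ on $[0,L]$.

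*Step 3. A barrier.* Let $G=\chi(z)e^{\lambda z+b(t)}$, where $\chi\ge0$ is smooth, vanishes near $0$, and equals $1$ for $z\ge1$. By (6), $\mathcal L(e^{-\sigma t}G)\ge0$ for $z\ge\max\{1,L_0\}$. Elsewhere it is at least $-Ce^{-\sigma t}\phi$. So, for large $C_1$,
$$\Gamma_\tau=e^{-\sigma(t-\tau)}G+C_1\big(1-e^{-\sigma(t-\tau)}\big)\phi$$
is an upper solution for $t\ge\tau$. Note that $e^{\lambda z}\le C(\phi+G)$, and that $\phi\le C_2e^{-\lambda L}G$ for $z\ge L\ge1$.

*Step 4. Contraction.* Let $\mathcal AW=0$. Put $\vartheta(t)=\mu\int_\tau^tW_z(\cdot,0)$ and $v=W+\vartheta\phi$. Both $v$ and $-v$ are upper solutions. Suppose that at some time $t_0$
$$
m_-\phi-qG\le v\le m_+\phi+qG,\qquad q\ge0, \tag{10}
$$
and set $\omega=m_+-m_-\ge0$. By Step 1,
$$v^+=m_+\phi+q\Gamma_{t_0}-v,\qquad v^-=v-m_-\phi+q\Gamma_{t_0}$$
are nonnegative upper solutions. Their sum is at least $\omega\phi$ at time $t_0$. By (9), one of them is at least $\kappa\omega\phi$ on $[0,L]$ at time $t_0+1$, where $\kappa=\kappa(L)\in(0,1)$. On the whole half-line it is then at least $\kappa\omega(\phi-C_2e^{-\lambda L}G)$.

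Thus (10) holds at time $t_0+1$ with new constants satisfying
$$\omega'=(1-\kappa)\omega+2C_1q,\qquad q'=e^{-\sigma}q+C_2e^{-\lambda L}\kappa\omega .$$
Put $C_3=4C_1/(1-e^{-\sigma})$, and fix $L$ with $C_2C_3e^{-\lambda L}\le\frac12$. Then
$$\omega'+C_3q'\le\max\Big\{1-\frac\kappa2,\ \frac{1+e^{-\sigma}}2\Big\}(\omega+C_3q).$$

At time $\tau$, (10) holds with $\omega+q\le C\|W(\tau)\|_\lambda$. Evaluating (10) at $z=0$ gives $m_-\le\vartheta\le m_+$, and hence $|W|\le\omega\phi+qG$. Therefore
$$\|W(\tau+n)\|_\lambda\le Ce^{-2\gamma n}\|W(\tau)\|_\lambda\qquad(n\in\mathbb N)$$
for some $\gamma>0$.

*Step 5. Derivatives and forcing.* Treat the lower-order terms of $\mathcal A$ as a source in Duhamel's formula for $\mathcal S$. This gives unique solvability of $\mathcal AW=g$. With Gronwall's lemma for singular kernels, it also gives (8) for $t-\tau\le1$, and $\|W(t+1)\|_{1,\lambda}\le C\|W(t)\|_\lambda$ when $g=0$.

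So solutions of the homogeneous equation decay at rate $2\gamma$ in $\|\cdot\|_{1,\lambda}$. For general $g$, split $g$ into pieces supported in unit time intervals and sum their contributions. This gives (8). ∎

We record one more consequence of Steps 1 and 3. If $v=W+\vartheta\phi$ is any upper solution, then $v-\vartheta(\tau)\phi+C\|W(\tau)\|_\lambda(\phi+\Gamma_\tau)\ge0$ for $t\ge\tau$. At $z=0$ this yields
$$
\vartheta(t)\ge\vartheta(\tau)-C\|W(\tau)\|_\lambda. \tag{11}
$$

## 5. Proof of Theorem 1

**Existence.** Fix $w_0\in\mathcal D_M$, solve (2) with $w(s)=w_0$, and let $s\to-\infty$ along a subsequence. By Lemmas 9 and 6, the limit is a semi-wave with the stated bounds. It has the properties listed in Section 4 for every $\lambda\in(0,\inf k)$.

**Every semi-wave is monotone.** Let $\Phi$ be any semi-wave. Parabolic estimates bound $\Phi_z$ and $\Phi_{zz}$. Comparison with ODE solutions started in the remote past gives $\Phi\le P$. Lemma 8(i) then gives $\Phi-P\to0$ as $z\to\infty$, uniformly in $t$. By Lemma 6,
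$$\inf k>0,\qquad \inf_t\Phi(t,\xi)>0\ \ (\xi>0),\qquad \inf_{\mathbb R\times[0,L]}(P-\Phi)>0\ \ (L>0).$$
Choose $\lambda,\sigma,b,\eta$ as in (6) and Lemma 7. Choose $L_0$ so that $|\Phi-P|\le\eta$ for $z\ge L_0$. The difference $D_\xi=\Phi(t,z+\xi)-\Phi(t,z)$ solves a linear equation whose zero-order coefficient is bounded, and is at most $b'+2\sigma$ for $z\ge L_0$.

If $D_\xi\ge0$ on $\mathbb R\times[0,L_0]$, then $D_\xi\ge0$ everywhere. Indeed, (6) gives $D_\xi\ge-Ce^{\lambda z+b(t)-\sigma(t-\tau)}$ for $t\ge\tau$ and $z\ge L_0$, and we let $\tau\to-\infty$.

Hence the set $\{\xi>0:D_\xi\ge0\}$ contains all large $\xi$. It is closed in $(0,\infty)$. It is also open, because for $\xi$ in the set Lemma 6 gives $\inf_{\mathbb R\times[0,L_0]}D_\xi>0$. So it equals $(0,\infty)$.

**Uniqueness.** Let $\Phi^0,\Phi^1$ be semi-waves. By the above, there is $M$ with $\Phi^i(s,\cdot)\in\mathcal D_M$ for all $s$. For $\xi\in[0,1]$, let $w^\xi$ solve (2) with
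$$w^\xi(s)=(1-\xi)\Phi^0(s)+\xi\Phi^1(s)\in\mathcal D_M .$$
By (H1), the nonlinearity in Duhamel's formula is a $C^1$ map from the norm $\|\cdot\|_{1,0}$ to the norm $\|\cdot\|_0$. So $w^\xi$ is $C^1$ in $\xi$, and $W=\partial_\xi w^\xi$ solves the linearised equation around $w^\xi$.

Gronwall's lemma bounds $W$ during the initial delay, and Proposition 10 applies afterwards. Integrating in $\xi$ gives
$$\|\Phi^1(t)-\Phi^0(t)\|_{1,\lambda}\le Ce^{-\gamma(t-s)},$$
with $\lambda,\gamma,C$ independent of $s$. Let $s\to-\infty$.

**Translates.** Along a subsequence of any sequence $t_n$, the translates $f(\cdot+t_n,\cdot)$ converge locally uniformly, together with their $u$-derivatives, to some $f^*$. The limit satisfies (H1)–(H3), with limits of translates of $P$ and $A$. By compactness and uniqueness, $\Phi(\cdot+t_n,\cdot)$ converges locally in $C^{1,2}$ to the semi-wave of $f^*$.

If $f$ is $T$-periodic, uniqueness gives $\Phi(\cdot+T,\cdot)=\Phi$. Now suppose that $f(\cdot+\tau_n,\cdot)-f\to0$ uniformly on each strip. For any $t_n$, the translates by $t_n$ and by $t_n+\tau_n$ have the same limits $f^*$. Hence $k(\cdot+\tau_n)-k\to0$ and $\Phi(\cdot+\tau_n,z)-\Phi(\cdot,z)\to0$ uniformly on $\mathbb R$. This proves the almost periodic assertion. ∎

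## 6. Proofs of Theorems 2 and 3

From now on $(\Phi,k)$ is the semi-wave and $\lambda=\frac14\inf k$. We choose $\gamma$ so that (8) holds for both weights $\lambda$ and $2\lambda$; it may be decreased below. We work in family (B) or (C). The uniformity in (B) is needed in Section 7.

**Step 1. Convergence without a rate.** Uniformly in the family,
$$
\sup_{0\le z\le h(t)}|w-\Phi|+|h'-k|\to0\qquad\text{as }t-s\to\infty. \tag{12}
$$
To see this, take solutions $w_n$ and times $t_n$ with $t_n-s_n\to\infty$. By Lemma 9, $h_n(t_n)\to\infty$, and a subsequence of $w_n(\cdot+t_n,\cdot)$ converges locally to a semi-wave for some $f^*$. By uniqueness, $\Phi(\cdot+t_n,\cdot)$ has the same limit. For large $z$, both functions are close to $P$. This proves (12). In particular $\sup_x\mathcal E\to0$.

**Step 2. The first-order rate.** Let $\zeta$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Put
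$$W=\zeta(z/h)(w-\Phi),\qquad Y(t)=\|W(t)\|_{1,\lambda},\qquad \mathcal N=f(t,\Phi+W)-f(t,\Phi)-f_u(t,\Phi)W .$$
Then $Y$ is bounded and $h'-k=\mu W_z(t,0)$. Subtracting (2) from (7) gives, for $t\ge s+1$,
$$
\mathcal AW=-\mu W_z(t,0)W_z+\mathcal N-\frac{N-1}{h-z}(\phi+W_z)\mathbf 1_{z<h/4}+O(1)\mathbf 1_{z\ge h/4}. \tag{13}
$$
By (12) and (H1),
$$\|\mathcal AW\|_\lambda\le o(1)\,Y+C(N-1)h^{-1}+Ce^{-\lambda h/4}\qquad\text{as }t-s\to\infty .$$
Apply (8) from a time $s+\mathrm{const}$ after which the factor $o(1)$ is small. Multiply by $e^{\gamma t}$, take the supremum up to time $t$, and absorb the term containing $Y$. We get
$$Y(t)\le Ce^{-\gamma(t-s)}+C\sup_{s\le\tau\le t}e^{-\gamma(t-\tau)}\Big(\frac{N-1}{h(\tau)}+e^{-\lambda h(\tau)/4}\Big).$$

Let $N=1$. By (12), $h(t)\ge\frac t2\inf k-C$. So $Y=O(e^{-\gamma t})$, with $\gamma$ independent of the solution. Integrating $h'-k$ proves Theorem 2, except for the assertion under (H4).

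Let $N\ge2$. Since $h(t)\le h(\tau)+C(t-\tau)$, we obtain
$$
Y(t)\le C\big(h(t)^{-1}+e^{-\gamma(t-s)}\big). \tag{14}
$$
This gives $\mathcal E=O(1/t)$ within any fixed distance of the boundary.

**Step 3. The corrector.** Problem (3) reads $\mathcal A\Psi=-\phi$. Solve it with zero datum at time $\tau$. By (8), these solutions are uniformly bounded in $\|\cdot\|_{1,\lambda}$ and converge as $\tau\to-\infty$. Again by (8), the limit $\Psi$ is the only solution on $\mathbb R$ that is bounded in this norm. So $a$ is bounded and continuous, and it is periodic if $f$ is.

We claim that, for some $c>0$,
$$
c(t-\tau)-C\le\int_\tau^ta\le t-\tau+C\qquad(t\ge\tau). \tag{15}
$$
Since $\mathcal L\Psi=(a-1)\phi$, the function $\Psi+\phi\int_\tau^t(1-a)$ is an upper solution. So (11) gives the second inequality.

For the first, let $\chi_1$ be smooth and compactly supported, with $\chi_1(0)=0$ and $\chi_1'(0)=1$. The function
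$$v=-\Psi-\varepsilon\chi_1+\phi\int_\tau^t(a-\varepsilon\mu)$$
satisfies the boundary inequality with equality. Also $\mathcal Lv=(1-\varepsilon\mu)\phi-\varepsilon\mathcal L\chi_1\ge0$ for small $\varepsilon$. Apply (11) again.

Put $\mathfrak a(t)=\int_1^ta$. Integration by parts gives
$$\int_1^t\frac aK=\frac{\mathfrak a(t)}{K(t)}+\int_1^t\frac{\mathfrak a\,k}{K^2}.$$
By (15), this lies between $c\log t$ and $C\log t$ for large $t$. In the periodic case (15) gives $0<\bar a\le1$. The stated expansion of $H$ then follows from $1/K=1/(\bar kt)+O(t^{-2})$ and $\mathfrak a=\bar at+O(1)$.

**Step 4. The nonlinear remainder.** We claim that, for some $\alpha\in(0,1]$,
$$
[\mathcal N]_{2\lambda}\le CY^{1+\alpha}. \tag{16}
$$
If $f_u$ is Lipschitz in $u$, then $|\mathcal N|\le CY^2e^{2\lambda z}$, and $\alpha=1$ works.

In general, put $F=\int_0^W\big(f(t,\Phi+\xi)-f(t,\Phi)\big)\,d\xi$. Then $|F|\le CW^2$ and
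$$F_z=\phi\,\mathcal N+\big(f(t,\Phi+W)-f(t,\Phi)\big)W_z .$$
Harnack's inequality gives $\phi(t,z')\ge c\,\phi(t-1,z)$ for $1\le z\le z'\le z+1$. Iterating, $\phi\ge ce^{-Cz}$. Divide the identity for $F_z$ by $\phi$ and integrate by parts. This yields
$$\Big|\int_0^z\mathcal N\Big|\le CY^2e^{C'z},$$
where $C'$ depends only on the semi-wave.

Also $|\mathcal N|+|\int_0^z\mathcal N|\le CYe^{\lambda z}$. Take the geometric mean of the two bounds with weights $2\alpha$ and $1-2\alpha$. For small $\alpha$ this gives $\|\int_0^z\mathcal N\|_{2\lambda}\le CY^{1+2\alpha}$. The second inequality in (4) now proves (16).

**Step 5. The second-order estimate.** Let $\epsilon(t)=(N-1)/h(t)$ and $\widetilde W=W-\epsilon\Psi$. Then
$$\mathcal A\widetilde W=\mathcal AW+\epsilon\phi-\epsilon'\Psi .$$
We have $\epsilon'=O(h^{-2})$, and $\big|\frac{N-1}{h-z}-\epsilon\big|\le Czh^{-2}$ for $z<h/4$. So (13), (14) and (16) give
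$$[\mathcal A\widetilde W]_{2\lambda}\le C\big(Y^{1+\alpha}+Yh^{-1}+h^{-2}\big)\le C\big(h^{-1-\alpha}+e^{-\gamma(t-s)}\big).$$
Apply (8) with weight $2\lambda$, and evaluate $\mu\widetilde W_z(t,0)$. Uniformly in the family,
$$
\Big|h'-k+\frac{(N-1)a}{h}\Big|\le C\big(h^{-1-\alpha}+e^{-\gamma(t-s)}\big)\qquad(t\ge s). \tag{17}
$$
For a fixed solution, $h$ is comparable to $t$. Hence $h-K=O(\log t)$ and $1/h-1/K=O(t^{-2}\log t)$. Substituting into (17) and integrating gives both expansions in Theorem 3.

**Step 6. The uniform rate under (H4).** Let $r(t)=e^{-\gamma t}$ if $N=1$, and $r(t)=1/t$ otherwise. By (H4) and (5), there are $\sigma_1,\eta>0$ and a bounded $C^1$ function $b_1$ such that
$$f_u(t,y)\le b_1'(t)-2\sigma_1\qquad\text{for }|y-P(t)|\le\eta .$$
For large $z$, compare $P-\Phi$ with $Ce^{b_1(t)}(e^{-\nu z}+e^{-\sigma_1(t-\tau)})$, where $\nu>0$ is small, and let $\tau\to-\infty$. With the gradient estimate, this gives $|P-\Phi|+\phi\le Ce^{-\nu z}$.

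Write $z=\operatorname{dist}(x,\partial\Omega(t))$ and put
$$U=P+\zeta\big(z/(\lambda t)\big)\big(\Phi(t,z)-P\big).$$
For large $t$, the distance is regular on the support of the cutoff. By Step 2, after decreasing $\gamma$,
$$|U-\Phi(t,z)|+|U_t-\Delta U-f(t,U)|\le Cr(t).$$
For $L$ and $t$ large, both $u$ and $U$ are within $\eta$ of $P$ on $\{z\ge L\}$. There $u-U$ solves a linear equation with zero-order coefficient at most $b_1'-2\sigma_1$. Its source and its boundary values are $O(r)$.

We may assume $|r'|\le\sigma_1r$ for large $t$. Comparison with $\pm Ce^{b_1}r$ gives $|u-U|\le Cr$. This completes the proofs of Theorems 2 and 3. ∎

## 7. Nonradial solutions

### Weak solutions

Let $u_0\ge0$ be continuous, with $\Omega_0=\{u_0>0\}\subset B_{R_0}$ nonempty. Put
$$f_n(t,y)=f(t,y)-f(t,0)(1-ny)_+ .$$
Then $f_n(t,0)=0$, and $f_n\uparrow f$ for $y>0$. Let $E^n$ be the bounded distributional solution of the enthalpy equation
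$$E_t=\Delta E_++f_n(t,E_+)\ \text{ in }\mathbb R^N,\qquad E(0)=u_0-\mu^{-1}\mathbf 1_{\mathbb R^N\setminus\Omega_0},$$
and put $u_n=E^n_+$.

This is a filtration equation for $E+1/\mu$ with a Lipschitz source. We use the following standard facts about it.

- It has a unique solution, with $E\ge-1/\mu$. This solution is the limit of solutions of uniformly parabolic equations obtained by smoothing $E\mapsto E_+$ [BC, BrC]. It therefore inherits from the classical maximum principle both the comparison principle and the reflection inequality stated below.
- The function $E_+$ is continuous [DiB].
- A classical solution of (1) with reaction $f_n$, extended by $-1/\mu$ outside its domain, is a distributional solution. The free boundary condition is exactly the jump condition.

The reflection inequality says that $u_n(t,x)\le u_n(t,x')$ whenever $B_{R_0}$ lies on the same side as $x'$ of the hyperplane bisecting $x$ and $x'$.

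The *weak solution* is the increasing limit $u=\lim u_n$. It is lower semicontinuous. If $f(t,0)\equiv0$, then $f_n=f$, and $u$ is the usual weak solution [DG, DMaW]. We need two properties of $u$.

**Reflection.** The condition on the hyperplane holds if $|x|^2-|x'|^2\ge2R_0|x-x'|$. For $r\ge r'$ we have $|r\theta-r'\theta'|\le r-r'+r'|\theta-\theta'|$. Hence
$$
u(t,r\theta)\le u(t,r'\theta')\qquad\text{if }r\ge2R_0\text{ and }0\le r'\le r-2R_0|\theta-\theta'|. \tag{18}
$$

**Comparison.** Let $\tilde u$ be a classical radial solution with any centre, started at time $s\ge0$ from a datum positive in a ball $B$. Extend it by $0$. Then:

- if $\tilde u(s)<u(s)$ on $\overline B$, then $\tilde u\le u$ for $t\ge s$;
- if $u(s)\le\tilde u(s)$ and $\overline{\Omega(s)}\subset B$, then $u\le\tilde u$ for $t\ge s$.

To prove this, let $\tilde u_n$ be the classical solution with the same datum and reaction $f_n$. The barrier and $L^q$ bounds of Section 3 are uniform in $n$. Since $f_n(t,y)\ge-Cy$, any limit is positive inside its domain. It therefore solves (1), and $\tilde u_n\to\tilde u$ by uniqueness.

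In the first case, compactness of $\overline B$ gives $\tilde u(s)<u_n(s)$ on $\overline B$ for large $n$. The enthalpies are then ordered at time $s$, so $\tilde u_n\le u_n$ afterwards. Applied to small balls, the first case also shows that $\Omega(t)$ increases.

In the second case, $u_n$ therefore vanishes outside $\overline{\Omega(s)}$ up to time $s$, and so $E^n(s)=-1/\mu$ there. The enthalpies are again ordered at time $s$, and $u_n\le\tilde u_n$ afterwards. Letting $n\to\infty$ proves both statements.

### Proof of Theorem 4

Solutions in family (B) are spreading by Lemma 9, so Theorem 3 applies to them. One such solution lies above $u$ from time $0$. Another, with initial maximum $p$, lies below $u$ from some late time. Thus, for large $t$,
$$
\Omega(t)\subset B_{H(t)+C},\qquad u(t,\cdot)\ge\tfrac32p\ \text{ on }B_{H(t)-C}. \tag{19}
$$
By (18), $\Omega(t)$ has the stated form, and $h(t,\cdot)$ is $2R_0$-Lipschitz.

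We trap $u$ between two radial solutions with different centres, whose fronts almost coincide in a given direction. Fix $e\in\mathbb S^{N-1}$ and $\varepsilon\in(0,1)$, and put $\ell=4R_0^2/\varepsilon$. Constants below may depend on $\varepsilon$, but not on the large starting time $s$.

**Step 1. The barriers.** We have $\theta\cdot e=1-\frac12|\theta-e|^2$ and $2R_0|\theta-e|\le\frac\ell2|\theta-e|^2+\frac\varepsilon2$. For $x=r\theta$ we also have
$$|x+\ell e|\le r+\ell\,\theta\cdot e+\frac{\ell^2}{2r},\qquad |x-\ell e|\ge r-\ell\,\theta\cdot e .$$
So, for $r\ge\ell^2/\varepsilon$,
$$|x+\ell e|-\ell-\varepsilon\le r-2R_0|\theta-e|,\qquad |x-\ell e|+\ell+\varepsilon\ge r+2R_0|\theta-e| .$$
Let $U(r)=u(s,\max\{r,r_0\}e)$, where $r_0=2R_0+\ell+5$. This function is nonincreasing on $\mathbb R$. There are numbers $\eta_s>0$, with $\eta_s\to0$ as $s\to\infty$, such that for all $x$
$$(1-\eta_s)\,U(|x-\ell e|+\ell+\varepsilon)\le u(s,x)\le(1+\eta_s)\,U(|x+\ell e|-\ell-\varepsilon).$$
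Outside a fixed ball this follows from (18). Inside that ball, $u(s,x)$ and both values of $U$ equal $P(s)+o(1)$.

Let $\widetilde U$ be the convolution of $U$ with a mollifier that is positive exactly on $(-\varepsilon,\varepsilon)$. Then $U(r+\varepsilon)\le\widetilde U(r)\le U(r-\varepsilon)$. Let $u^\pm$ be the radial solutions with centres $\mp\ell e$ and data
$$u^+(s,x)=(1+\eta_s)\widetilde U(|x+\ell e|-\ell-3\varepsilon),\qquad u^-(s,x)=(1-2\eta_s)\widetilde U(|x-\ell e|+\ell+3\varepsilon).$$
Their initial radii are $h^+(s)=h(s,e)+\ell+4\varepsilon$ and $h^-(s)=h(s,e)-\ell-2\varepsilon$. Comparison gives $u^-\le u\le u^+$ for $t\ge s$. Hence
$$
h^-(t)+\ell\le h(t,e)\le h^+(t)-\ell. \tag{20}
$$

**Step 2. The barriers stay close.** In the variable $z$, the two initial profiles are the multiples $1+\eta_s$ and $1-2\eta_s$ of the same function $\widetilde U(h(s,e)+\varepsilon-z)$. By (19), for large $s$ both solutions belong to family (B), with $M$ independent of $s$. By (19) and Lemma 9, $h^\pm(t)\ge ct$ for $t\ge s$.

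Put $D=h^+-h^-$, so that $D(s)=2\ell+6\varepsilon$. By (17),
$$|D'|\le Ct^{-2}|D|+Ct^{-1-\alpha}+Ce^{-\gamma(t-s)} .$$
So $D$ is bounded independently of $s$, and
$$\int_{s+T}^\infty|D'|\le C(s^{-\alpha}+e^{-\gamma T})\qquad(T>0).$$

For fixed $T$, we also have $\sup_{[s,s+T]}|D'|\to0$ as $s\to\infty$. Indeed, along a subsequence the two time-shifted profiles converge locally uniformly, with their $z$-derivatives, up to the initial time. The limits solve (2) with the same reaction $f^*$ and the same datum, so they coincide.

Choose $T$ large and then $s$ large. We obtain $D(t)\le2\ell+7\varepsilon$ for all $t\ge s$.

**Step 3. Conclusion.** By Theorem 3, $h^\pm-H$ converge. By (20), the upper and lower limits of $h(t,e)-H(t)$ differ by at most $7\varepsilon$. Since $\varepsilon$ is arbitrary, the limit $s_\infty(e)$ exists. The Lipschitz bound on $h(t,\cdot)$ makes the convergence uniform and $s_\infty$ Lipschitz.

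The function $\Phi$ is Lipschitz in $z$, and the profiles of $u^\pm$ converge uniformly to it. Therefore
$$\limsup_{t\to\infty}\ \sup_{r\ge0}\big|u(t,re)-\Phi(t,H(t)+s_\infty(e)-r)\big|\le7\varepsilon\sup\phi .$$
Again $\varepsilon$ is arbitrary. Uniformity in the direction follows from (18), using a finite net of directions. ∎

## 8. Proof of Proposition 5

**(a)** Global existence and the bound on $h'$ were shown in Section 3. We have $f\ge c>0$ for small $u\ge0$.

Fix a small $l>0$. For small $\varepsilon$ and every large $\tau$, the function $\varepsilon(t-\tau)z(l-z)$ is a subsolution of the equation in (7) on $[\tau,\tau+1]\times[0,l]$. So $h'(\tau+1)\ge\mu\varepsilon l$. The same holds for $-g'$. Thus $\Omega(t)$ exhausts $\mathbb R^N$.

Similarly, the subsolution $\varepsilon(t-\tau)(1-|x-x_0|^2)$ gives $u(\tau+1,x_0)\ge\varepsilon$ whenever $B_1(x_0)\subset\Omega(\tau)$. Lemma 8(i) and (H2) now give spreading. A weak solution lies between two radial classical solutions, so it spreads too.

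**(b)** We return to the original variables. Let $m_0=\min u_0\in(0,\delta]$ and $c=\inf_{\mathbb R\times[m_0,\delta]}f>0$. The maximum principle and (H2) give
$$\min\{m_0+ct,\ \delta\}\le u\le C$$
as long as the solution exists. By (a), it suffices to exclude a finite maximal existence time $T$.

Since $\mu=1/\delta$, we have $\frac d{dt}\int_{\Omega(t)}u=\int_{\Omega(t)}f(t,u)$. Also $|f(t,u)|\le Cu$ on the range of $u$. So the radius $l(t)$ of the ball or interval $\Omega(t)$ stays between two positive constants on $[0,T)$.

Let $v=\partial_r\log u$, with $r=x$ when $N=1$. Then
$$v_t=v_{rr}+\Big(\frac{N-1}r+2v\Big)v_r-\frac{N-1}{r^2}v+\Big(f_u-\frac fu\Big)v .$$
Each boundary point moves with velocity $-v$. Differentiating $u=\delta$ along the boundary gives $(\log u)_t=v^2$ there. Hence
$$v_r+\frac{N-1}rv=-\frac{f(t,\delta)}\delta\qquad\text{on }\partial\Omega(t).$$

Let $x_c(t)$ be the centre of $\Omega(t)$, let $m(t)=\max|v(t,\cdot)|$, and put
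$$Q^\pm=\pm v+C_0\big(1-|x-x_c|^2/l^2\big).$$
On the set $\{Q^\pm>C_0\}$ we have $\pm v>0$, and in particular $r\ne0$ if $N\ge2$. For large $C_0$, we have $\partial_\nu Q^\pm<0$ at the points of this set on $\partial\Omega(t)$. Since $|x_c'|,|l'|\le m$, we also have on this set
$$Q^\pm_t-Q^\pm_{rr}-\Big(\frac{N-1}r+2v\Big)Q^\pm_r\le C(1+m(t)).$$
The maximum principle gives $m(t)\le C+C\int_{T/2}^t(1+m)$ for $T/2\le t<T$.

So the boundary velocities are bounded up to time $T$. The $L^q$ and Schauder estimates then bound the $C^2$ norm of $u$, and the solution extends beyond $T$. This is a contradiction. ∎
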